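\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\cO}{\mathcal O}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fpt}{\operatorname{fpt}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Direct images and singularity thresholds]{Direct images of pluricanonical bundles and singularity thresholds of fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a generation theorem for direct images of pluricanonical bundles under an arbitrary surjective morphism $f:X\to Y$ of smooth projective varieties in positive characteristic. The loss of positivity caused by bad fibers is bounded in terms of the $F$-pure threshold of a general fiber in $X$. After a fixed twist, no hypothesis on the canonical ring of the generic fiber is needed. Over a curve of positive genus we show that $K_X-cf^*K_Y$ is nef when $K_X$ is relatively nef. Here $c$ can be taken to be the log canonical threshold if a log resolution exists, and this value is optimal. We also show that subadditivity of Kodaira dimension fails, in every positive characteristic, for fibrations whose fibers are normal and have one singular point.
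\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f:X\to Y$ be a surjective morphism of smooth projective varieties with $\dim Y=n\ge1$, and let $\mathcal L$ be an ample and globally generated divisor on $Y$. In characteristic zero, $f_*\omega_{X/Y}^m$ is weakly positive by a theorem of Viehweg. Popa and Schnell \cite{PS14} proved that $f_*\omega_X^m\otimes\cO_Y(m(n+1)\mathcal L)$ is globally generated.

In characteristic $p>0$, all fibers of $f$ may be singular or even non-reduced, and weak positivity fails. Two results of Ejiri \cite{Eji24} describe the extreme cases. Suppose that $\omega_X$ is ample on the generic fiber $X_\eta$ and that $m\gg0$.
\begin{itemize}
\item Whatever the singularities of the fibers are, $f_*\omega_X^m\otimes\cO_Y(m(n+1)\mathcal L)$ is generically globally generated \cite[Theorem~1.4]{Eji24}.
\item If the geometric generic fiber $X_{\overline\eta}$ is $F$-pure, then the same holds for $f_*\omega_{X/Y}^m\otimes\omega_Y((n+1)\mathcal L)$ \cite[Theorem~1.8]{Eji24}. See also \cite{Pat14,Eji17}.
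\end{itemize}
In both results, ampleness can be replaced by finite generation and Frobenius stability of the relevant canonical ring. Other positivity results that allow bad fibers are found in \cite{Zha19} and \cite[Theorem~7.2]{Eji24}. Patakfalvi \cite{Pat25} proved that $K_{X/Y}$ is pseudo-effective if $X_{\overline\eta}$ is integral and not uniruled.

The aim of this paper is to determine how much of the positivity of $Y$ is inherited by $X$, in terms of the singularities of the fibers. From now on we work over an algebraically closed field $k$ of characteristic $p>0$. Put
\[
\fpt(f):=\sup_{y\in Y(k)}\fpt(X,\mathfrak m_y\cO_X),
\]
where $\fpt$ denotes the $F$-pure threshold \cite{TW04}. We always have $0<\fpt(f)\le n$, and $\fpt(f)=n$ if the general fiber is $F$-pure.

For $0\le c\le n$, we call a $\mathbb Q$-divisor $D$ on $Y$ a \emph{$c$-bound} if it is a numerical lower bound for the part of $\Omega_Y^\bullet$ of degree at least $c$, in the sense of Definition~\ref{defn:bound}. For rational $c$ and a nef $\mathbb Q$-divisor $\Lambda$, the main examples are:
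\begin{itemize}
\item $D=c\Lambda$, if $\Omega_Y\langle-\Lambda\rangle$ is nef;
\item $D=K_Y-(n-c)\Lambda$, if $T_Y\langle\Lambda\rangle$ is nef.
\end{itemize}
In particular $cK_Y$ is a $c$-bound on a curve of positive genus.

\begin{thm}\label{thm:main}
Let $0\le c\le\fpt(f)$ and let $D$ be a $c$-bound on $Y$.
\begin{itemize}
\item[(1)] If $\omega_X$ is ample on $X_\eta$, then there is an integer $m_0$ such that
\[
f_*\omega_X^m\otimes\cO_Y(M)
\]
is generically globally generated whenever $m\ge m_0$ and $M+(m-1)D-n\mathcal L$ is ample.
\item[(2)] With no assumption on $X_\eta$, there is an effective divisor $A$ on $X$ with the following property. For every semi-ample divisor $N$ on $X$ and every $m\ge1$ with $mD$ integral, the subsheaf of
\[
f_*\cO_X(m(K_X-f^*D)+N+A)
\]
generated by global sections contains $f_*\cO_X(m(K_X-f^*D)+N)$ at the generic point of $Y$.
\end{itemize}
\end{thm}

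The morphism $f$ need not be separable or have connected fibers. The two results above are special cases of (1). For the first, compose $f$ with a finite morphism $Y\to\mathbb P^n$ and take $D=K_{\mathbb P^n}$. For the second, take $c=n$ and $D=K_Y$. Statement (2) is modeled on Nakayama's results in characteristic zero \cite[Chapter~V]{Nak04}. It has the following consequence for the numerical dimension $\kappa_\sigma$.

\begin{cor}\label{cor:sub}
In the situation of Theorem~\ref{thm:main},
\[
\kappa_\sigma(X)\ge\kappa_\sigma(X_\eta)+\kappa(Y,D).
\]
In particular, if $D$ and $K_X|_{X_\eta}$ are big, then $X$ is of general type.
\end{cor}

When $Y$ is a curve, we obtain the optimal constant. Let $\lct(f)$ be the log canonical threshold of the divisor $X_{\overline\eta}$ in the smooth variety $X\times_k\overline\eta$.

\begin{thm}\label{thm:curve}
Let $Y$ be a curve of positive genus. Let $c=\fpt(f)$, or let $c=\lct(f)$ and assume that $(X\times_k\overline\eta,X_{\overline\eta})$ has a projective log resolution.
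\begin{itemize}
\item[(1)] If $K_X$ is pseudo-effective on $X_\eta$, then $K_X-cf^*K_Y$ is pseudo-effective.
\item[(2)] If $K_X$ is $f$-nef, then $K_X-cf^*K_Y$ is nef.
\end{itemize}
Moreover, in every characteristic and for a dense set of values $c\in(0,1)$, there is such a morphism with $\lct(f)=c$ and $K_X$ relatively ample, for which $K_X-c'f^*K_Y$ is not nef for any $c'>c$.
\end{thm}

The log resolution exists if $\dim X\le3$ \cite{Cut09}. For a fibration with reduced general fibers whose singularities are ordinary cusps, the constant is $5/6$.

Cascini, Ejiri, Koll\'ar and Zhang \cite{CEKZ} found counterexamples to Iitaka's inequality $\kappa(X)\ge\kappa(Y)+\kappa(X_\eta)$. Their fibers are products of singular curves, and so are not normal. By combining their fiber product argument with our extremal examples, we show that much milder singularities already cause the failure. As in \cite{CEKZ}, the Kodaira dimension of a singular variety is the minimum of $\kappa(Z,K_Z)$ over its normal projective models $Z$.

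\begin{thm}\label{thm:counter}
For every $p>0$ and every $\varepsilon>0$, there is a flat morphism $V\to W$ of normal Gorenstein projective varieties such that
\begin{itemize}
\item[(1)] the generic fiber is regular and has ample canonical divisor;
\item[(2)] all closed fibers are isomorphic to one normal hypersurface $F\subset\mathbb P^{r+1}$ with exactly one singular point, and $\lct(\mathbb P^{r+1},F)>1-\varepsilon$;
\item[(3)] $\kappa(W)\ge0$ and $\kappa(V)=-\infty$.
\end{itemize}
\end{thm}

These results have three limitations. We can replace $\fpt(f)$ by $\lct(f)$ only over a curve and in the presence of a log resolution. We do not construct smooth models of $V$ and $W$. Finally, the twist $A$ prevents us from proving Iitaka's inequality for $\kappa$ itself when the fiber is not of general type.

The proof of Theorem~\ref{thm:main} has two ingredients. The $p^e$-th power of the Frobenius trace of $X$ is a differential operator. The threshold tells us to what order this operator differentiates in the directions of $Y$, and each derivative contributes a factor $\Omega_Y$. This yields one step $L\mapsto L+K_X$ for sufficiently positive linear series. We then repeat the step indefinitely, restoring positivity after each cycle by multiplying with a pluricanonical section. The idea of this cyclic induction is borrowed from P\u aun's proof of the invariance of plurigenera \cite{Pau07}.

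Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:trace} we construct the differential operator, and in Section~\ref{sec:slope} we prove the inductive step. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:curve} treats fibrations over curves. The examples and the applications to Iitaka's conjecture are in Section~\ref{sec:iitaka}.

\section{Notation and conventions}\label{sec:notation}

A divisor on a normal variety $X$ is a Weil divisor, and $\cO_X(L)$ is regarded as a subsheaf of $k(X)$. A $\mathbb Q$-twisted vector bundle $\mathcal E\langle D\rangle$ is \emph{nef} if $\cO(1)+\pi^*D$ is nef on $\pi:\mathbb P(\mathcal E)\to Y$. Nefness can be tested on curves, and it is preserved by quotients, extensions and tensor products \cite{Bar71}.

In Sections~\ref{sec:trace}--\ref{sec:main} we work in the following setting, which is slightly more general than that of the introduction. The morphism $f:X\to Y$ is surjective, $X$ is a normal projective variety, $Y$ is a smooth projective variety of dimension $n\ge1$, and $X_\eta$ is regular. We put $d:=\dim X_\eta$ and fix a very ample divisor $\Theta$ on $X_\eta$. We also fix an effective, ample and globally generated divisor $\mathcal L$ on $Y$. A divisor on $X$ and its restriction to $X_\eta$ are denoted by the same symbol.

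For a divisor $L$ on $X$ we set
\[
E(L):=k(Y)\cdot H^0(X,L)\subseteq H^0(X_\eta,L)\subseteq k(X).
\]
Thus $f_*\cO_X(L)$ is generically globally generated exactly when $E(L)=H^0(X_\eta,L)$. We have $E(L)\cdot E(L')\subseteq E(L+L')$. Also, $E(L)\subseteq E(L+f^*M)$ if $H^0(Y,M)\ne0$.

\section{Trace maps and differential operators}\label{sec:trace}

Fix a canonical divisor $K_X$ and write $Q=p^e$. The trace of the $e$-th iterate of the Frobenius morphism is an additive map $\Tr^e:k(X)\to k(X)$ such that
\[
\Tr^e(g^Qh)=g\Tr^e(h)\quad\text{and}\quad \Tr^e\bigl(\cO_X(K_X+QL)\bigr)\subseteq\cO_X(K_X+L)
\]
for all $g,h\in k(X)$ and every divisor $L$. For a divisor $B$ on $X_\eta$, put
\[
S^0(X_\eta,K_X+B):=\bigcap_{e\ge1}\Tr^eH^0(X_\eta,K_X+p^eB).
\]
Since $X_\eta$ is regular, for ample $B$ we have
\begin{equation}\label{eq:S0}
S^0(X_\eta,K_X+mB)=H^0(X_\eta,K_X+mB)\quad\text{for }m\gg0
\end{equation}
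by \cite[Corollary~2.23]{Pat14} and \cite[Lemma~3.6]{Eji24}.

\begin{defn}\label{defn:fpt}
Let $S$ be a reduced divisor on $X$, possibly zero. Let $y\in Y$ be a closed point, and let $e\ge1$ and $\ell\ge0$ be integers. The triple $(y,e,\ell)$ is \emph{admissible} for $S$ if $X$ is smooth along $f^{-1}(y)$ and
\[
\Tr^e\bigl(\mathfrak m_y^\ell\cdot\cO_X(K_X+S)\bigr)=\cO_X(K_X+S)
\]
at every point of $f^{-1}(y)$. Its \emph{ratio} is $\ell/(p^e-1)$. We let $\fpt(f,S)$ be the supremum of the ratios of admissible triples. Whenever we use this notation, we assume that an admissible triple exists.
\end{defn}

For smooth $X$, the number $\fpt(f,0)$ is the number $\fpt(f)$ of the introduction. Every ratio is at most $n$, since $\mathfrak m_y^{n(Q-1)+1}\subseteq\mathfrak m_y^{[Q]}$. If $s$ is a local equation of $S$, the condition reads $\Tr^e(\mathfrak m_y^\ell s^{Q-1}\cO_X(K_X))=\cO_X(K_X)$. Hence a triple admissible for $S$ is admissible for every $0\le S'\le S$.

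If $(y,e,\ell)$ is admissible, then composing traces shows that
\[
\Bigl(y,\ je,\ \ell\,\frac{p^{je}-1}{p^e-1}\Bigr)
\]
is admissible for every $j\ge1$. We may therefore take $e$ arbitrarily large without changing $y$ or the ratio.

We next define the bounds on the base. Let $\mathcal E$ be a vector bundle of rank $n$ on a smooth projective curve. For $a\gg0$, the Harder--Narasimhan factors of $F^{a*}\mathcal E$ are strongly semistable \cite[Theorem~2.7]{Lan04}. Divide their slopes by $p^a$ and repeat each according to the rank. The resulting numbers $\mu_1,\dots,\mu_n$ are the \emph{strong slopes} of $\mathcal E$.

\begin{defn}\label{defn:bound}
Let $0\le c\le n$. A $\mathbb Q$-divisor $D$ on $Y$ is a \emph{$c$-bound} if, for every morphism $\gamma$ from a smooth projective curve to $Y$, the strong slopes $\mu_i$ of $\gamma^*\Omega_Y$ satisfy
\[
\deg\gamma^*D\le\sum_{i=1}^nw_i\mu_i\qquad\text{for all }w\in[0,1]^n\text{ with }\sum_iw_i\ge c.
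\]
\end{defn}

If $\Omega_Y\langle-\Lambda\rangle$ is nef, then $\mu_i\ge\deg\gamma^*\Lambda$. If $T_Y\langle\Lambda\rangle$ is nef, then $\mu_i\le\deg\gamma^*\Lambda$. Together with $\sum\mu_i=\deg\gamma^*K_Y$, this gives the examples in the introduction.

A $c$-bound is also a $c'$-bound for $c'\ge c$. In the other direction, let $\Lambda$ be ample with $T_Y\langle\Lambda\rangle$ nef, and let $c'\le c$. By increasing the $w_i$ by a total of at most $c-c'$, we see that
\begin{equation}\label{eq:perturb}
D\text{ is a $c$-bound}\ \Longrightarrow\ D-\delta\Lambda\text{ is a $c'$-bound for every rational }\delta\ge c-c'.
\end{equation}

Let $\mathcal P:=\cO_Y\otimes_{\cO_Y^Q}\cO_Y$, regarded as an $\cO_Y$-module through the left factor. Let $\mathcal I\subset\mathcal P$ be the kernel of the multiplication map. For a divisor $M$ on $Y$, put
\[
\mathcal I^\ell(-M):=\mathcal I^\ell\cdot\bigl(\cO_Y\otimes_{\cO_Y^Q}\cO_Y(-M)\bigr).
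\]
This is a vector bundle on $Y$. For a vector bundle $\mathcal E$, let $T^j(\mathcal E)$ be the degree $j$ part of the quotient of $\operatorname{Sym}\mathcal E$ by the $Q$-th powers of sections of $\mathcal E$. The powers of $\mathcal I$ filter $\mathcal I^\ell(-M)$ with quotients $T^j(\Omega_Y)\otimes\cO_Y(-M)$ for $j\ge\ell$. This is the canonical filtration of $F^{e*}F^e_*\cO_Y(-M)$; compare \cite{Sun08}.

\begin{lem}\label{lem:nef}
If $D$ is a $c$-bound and $\ell\ge c(Q-1)$, then $\mathcal I^\ell(-M)\langle M-(Q-1)D\rangle$ is nef.
\end{lem}

\begin{proof}
It suffices to show that $T^j(\Omega_Y)\langle-(Q-1)D\rangle$ is nef on each curve $\gamma$, for $j\ge\ell$. After composing $\gamma$ with a power of Frobenius, $\gamma^*\Omega_Y$ has a filtration with strongly semistable quotients $\mathcal G_a$, of ranks $r_a$ and slopes $\nu_a$. Then $\gamma^*T^j(\Omega_Y)$ is filtered by the bundles $\bigotimes_aT^{j_a}(\mathcal G_a)$ with $\sum j_a=j$ and $j_a\le r_a(Q-1)$. Such a bundle is a quotient of $\bigotimes_a\mathcal G_a^{\otimes j_a}$, so it is nef after a twist of degree $-\sum j_a\nu_a$. Now give each of the $r_a$ slopes of $\mathcal G_a$ the weight $j_a/(r_a(Q-1))$. Definition~\ref{defn:bound} yields $\sum j_a\nu_a\ge(Q-1)\deg\gamma^*D$.
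\end{proof}

For $a=\sum a_i\otimes b_i\in\mathcal P_\eta$ and $h\in k(X)$, define
\[
\Phi(a,h):=\sum_ia_i\,\bigl(\Tr^e(b_ih)\bigr)^Q.
\]
The map $h\mapsto(\Tr^eh)^Q$ is $k(X)^Q$-linear. So $\Phi$ is well defined, $k(Y)$-linear in $a$, and $k(X)^Q$-linear in $h$. Furthermore,
\begin{equation}\label{eq:move}
\Phi(a,bh)=\Phi(a\cdot(1\otimes b),h)\qquad\text{for }b\in k(Y).
\end{equation}

\begin{lem}\label{lem:free}
Let $B$ be a divisor on $X_\eta$ with $B-d\Theta$ ample. Let $(y,e,\ell)$ be admissible for $S$, with $e$ large in terms of $B$ and $S$. Then the functions
\[
\Phi(a,h),\qquad a\in\mathcal I^\ell_\eta,\quad h\in H^0(X_\eta,K_X+S+QB),
\]
are global sections of $\cO_{X_\eta}(Q(K_X+S+B))$, and they generate this sheaf.
\end{lem}

\begin{proof}
The first claim holds because $S\le QS$.

Let $\mathcal J\subseteq\cO_X(Q(K_X+S))$ be the subsheaf generated by the $\Phi(a,h)$, where $a$ and $h$ are local sections of $\mathcal I^\ell$ and $\cO_X(K_X+S)$. It is coherent, since $\Phi(a,h/g)=g^{-Q}\Phi(a,g^{Q-1}h)$. Take local parameters $t_1,\dots,t_n$ at $y$. For $|\alpha|=\ell$, put $a_\alpha:=\prod_i(1\otimes t_i-t_i\otimes1)^{\alpha_i}$. Then
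\[
\Phi(a_\alpha,h)\equiv\bigl(\Tr^e(t^\alpha h)\bigr)^Q\mod\mathfrak m_y\cO_X(Q(K_X+S)).
\]
By admissibility, $\mathcal J=\cO_X(Q(K_X+S))$ along $f^{-1}(y)$. Since $f$ is proper, equality also holds on $X_\eta$. Multiplying by $Q$-th powers of local generators of $\cO_{X_\eta}(B)$, we obtain the assertion with \emph{local} sections $h$ of $\cO_{X_\eta}(K_X+S+QB)$.

For $e\gg0$, Serre vanishing gives $H^i(X_\eta,K_X+S+Q(B-i\Theta))=0$ for $1\le i\le d$. Thus $F^e_*\cO_{X_\eta}(K_X+S+QB)$ is $0$-regular with respect to $\Theta$, and hence globally generated, as in \cite{Kee08}. So every local section $h$ can be written as $\sum g_i^Qh_i$, with local regular functions $g_i$ and global sections $h_i$. Then $\Phi(a,h)=\sum g_i^Q\Phi(a,h_i)$, which proves the lemma.
\end{proof}

\section{Slopes of linear series}\label{sec:slope}

The following notion records how many sections on the generic fiber come from global sections, asymptotically.

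\begin{defn}
Let $L$ be a divisor on $X$, let $B\le L|_{X_\eta}$ be an ample divisor on $X_\eta$, and let $T$ be a $\mathbb Q$-divisor on $Y$. We write
\[
(B,L)\succeq T
\]
if the following holds for every ample $\mathbb Q$-divisor $H$ on $Y$. There are an integer $m>0$ with $m(H-T)$ integral, and a $k(Y)$-subspace $W\subseteq H^0(X_\eta,mB)$ generating $\cO_{X_\eta}(mB)$, such that
\[
W\subseteq E\bigl(mL+mf^*(H-T)\bigr).
\]
\end{defn}

\begin{lem}\label{lem:all}
Suppose that $(B,L)\succeq T$. Let $G$ be a divisor on $X$ and let $H$ be an ample $\mathbb Q$-divisor on $Y$. Then for all $m\gg0$,
\[
H^0(X_\eta,mB+G)\subseteq E\bigl(mL+G+f^*\lceil m(H-T)\rceil\bigr).
\]
\end{lem}

\begin{proof}
Choose $m_1$ and $W$ as in the definition, for the divisor $H/2$. Since $B$ is ample, $W$ defines a finite morphism. So $\bigoplus_{m\ge0}H^0(X_\eta,mB+G)$ is a finite module over $\operatorname{Sym}W$. Choose homogeneous generators $g_i$ of degrees $d_i$. There is a divisor $H_0$ on $Y$ with $g_i\in E(d_iL+G+f^*H_0)$ for all $i$. If $m=jm_1+d_i$, then
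\[
W^jg_i\subseteq E\bigl(mL+G+f^*(jm_1(H/2-T)+H_0)\bigr).
\]
The divisor $\lceil m(H-T)\rceil-jm_1(H/2-T)-H_0$ differs from $mH/2$ by one of finitely many $\mathbb Q$-divisors. Hence it has a non-zero section for $m\gg0$.
\end{proof}

\begin{lem}\label{lem:formal}
\begin{itemize}
\item[(1)] If $L$ is ample on $X_\eta$, then $(L,L)\succeq T$ for some $T$. If $L$ is an ample Cartier divisor on $X$, one can take $T=0$.
\item[(2)] If $(B,L)\succeq T$ and $N$ is a semi-ample Cartier divisor on $X$, then $(B+N,L+N)\succeq T$.
\item[(3)] If $(B,L)\succeq T$ and $B'\le B$ is ample, then $(B',L)\succeq T$.
\item[(4)] For $j\ge1$, we have $(B,L)\succeq T$ if and only if $(jB,jL)\succeq jT$.
\item[(5)] If $(B,L)\succeq T_j$ for all $j$, and $T_j\to T$ numerically, then $(B,L)\succeq T$.
\end{itemize}
\end{lem}

\begin{proof}
Statements (1), (2) and (4) follow from the definition and the multiplicativity of $E$. Statement (3) follows from Lemma~\ref{lem:all}. For (5), choose $j$ with $H':=H-T+T_j$ ample, and note that $H'-T_j=H-T$.
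\end{proof}

The next proposition is the inductive step.

\begin{prop}\label{prop:step}
Let $S$ be a reduced divisor on $X$, and let $D$ be an $\fpt(f,S)$-bound. Suppose that $B-d\Theta$ and $K_X+S+B$ are ample on $X_\eta$. If $(B,L)\succeq T$, then
\[
(K_X+S+B,\ K_X+S+L)\succeq T+D.
\]
\end{prop}

\begin{proof}
By \eqref{eq:perturb} and Lemma~\ref{lem:formal}~(5), we may assume that $D$ is a $c$-bound, where $c$ is the ratio of an admissible triple $(y,e,\ell)$. Fix an ample $\mathbb Q$-divisor $H$ on $Y$, and take $e\gg0$ with the ratio unchanged. Put $L':=K_X+S+L$ and
\[
M:=\lceil Q(H-T)\rceil,\qquad M':=\lceil Q(2H-T-D)\rceil,
\]
and let $U:=H^0(X,K_X+S+QL+f^*M)$.

Let $b$ be a local section of $\cO_Y(-M)$ and let $h\in U$. Then $bh$ is a local section of $\cO_X(K_X+S+QL)$, so $\Tr^e(bh)$ is one of $\cO_X(L')$. Therefore $\Phi$ defines an $\cO_Y$-linear map $\mathcal I^\ell(-M)\otimes_kU\to f_*\cO_X(QL')$. Twisting by $M'$, we get
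\[
\varphi:\ \mathcal G:=\cO_Y(M')\otimes\mathcal I^\ell(-M)\otimes_kU\longrightarrow f_*\cO_X(QL'+f^*M').
\]

Let $W$ be the span of the sections in Lemma~\ref{lem:free}. It generates $\cO_{X_\eta}(Q(K_X+S+B))$. By Lemma~\ref{lem:all} we have $H^0(X_\eta,K_X+S+QB)\subseteq k(Y)\cdot U$. Since $\mathcal I^\ell_\eta$ is an ideal of $\mathcal P_\eta$, formula \eqref{eq:move} shows that $W\subseteq\varphi(\mathcal G_\eta)$.

Both $M'-M+(Q-1)D$ and $Q(3H-T-D)-M'$ differ from $QH$ by a bounded amount, so they are ample. The ampleness of the first, together with Lemma~\ref{lem:nef}, shows that $\mathcal G$ is ample. Hence $\operatorname{Sym}^j\mathcal G$ is globally generated for $j\gg0$. For large and divisible $j$ we conclude that
\[
W^j\subseteq E(jQL'+jf^*M')\subseteq E\bigl(jQL'+jQf^*(3H-T-D)\bigr).
\]
As $H$ is arbitrary, the proposition follows.
\end{proof}

One more trace brings us back from high powers to a fixed divisor.

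\begin{lem}\label{lem:extract}
Suppose that $(B,L)\succeq T$. Let $M$ be a divisor on $Y$ such that $M+T-n\mathcal L$ is ample. Then
\[
S^0(X_\eta,K_X+B)\subseteq E(K_X+L+f^*M).
\]
\end{lem}

\begin{proof}
Put $H:=(M+T-n\mathcal L)/2$ and $M_Q:=\lceil Q(H-T)\rceil$, with $e\gg0$. The divisor $QM-M_Q$ differs from $Q(n\mathcal L+H)$ by one of finitely many $\mathbb Q$-divisors. So $F^e_*\cO_Y(QM-M_Q)$ is $0$-regular with respect to $\mathcal L$, and hence globally generated. It follows that $H^0(Y,QM-M_Q)$ spans $k(Y)$ over $k(Y)^Q$. By Lemma~\ref{lem:all},
\begin{align*}
H^0(X_\eta,K_X+QB)&\subseteq k(Y)\cdot H^0(X,K_X+QL+f^*M_Q)\\
&\subseteq k(Y)^Q\cdot H^0(X,K_X+Q(L+f^*M)).
\end{align*}
Now apply $\Tr^e$.
\end{proof}

\section{Positivity of direct images}\label{sec:main}

We first prove Theorem~\ref{thm:main}~(2), allowing a boundary and a singular total space. Both are needed in Section~\ref{sec:curve}.

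\begin{thm}\label{thm:general}
In the setting of Section~\ref{sec:notation}, let $S$ be a reduced divisor on $X$. Let $\Delta$ be a $\mathbb Q$-divisor with $0\le\Delta\le S$, and let $D$ be an $\fpt(f,S)$-bound. Then there is an effective divisor $A$ on $X$ such that
\[
H^0\bigl(X_\eta,m(K_X+\Delta)+N\bigr)\subseteq E\bigl(m(K_X+\Delta-f^*D)+N+A\bigr)
\]
for every semi-ample Cartier divisor $N$ on $X$ and every $m\ge1$ with $m\Delta$ and $mD$ integral.
\end{thm}

\begin{proof}
\textbf{Step 1.} We choose $A$. By \eqref{eq:S0}, there is an ample Cartier divisor $A_0$ on $X$ such that $S^0(X_\eta,K_X+A_0)=H^0(X_\eta,K_X+A_0)$ and such that $H^0(X,K_X+A_0)$ contains some $s\ne0$. Put
\[
A:=\dv(s)+K_X+A_0+(n+1)f^*\mathcal L\ge0.
\]

\textbf{Step 2.} Fix $m$ and $N$. Put $P_i:=iK_X+\lfloor i\Delta\rfloor$ and $L:=P_m+N$. Then $P_i-P_{i-1}=K_X+S_i$, where $0\le S_i\le S$ is reduced. Note that $D$ is an $\fpt(f,S_i)$-bound. Choose an ample Cartier divisor $A_1$ on $X$ such that $A_1+P_i-d\Theta$ is ample on $X_\eta$ for $0\le i\le m$.

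Let $0\ne u\in H^0(X_\eta,L)$. We claim that for every $j\ge0$,
\begin{equation}\label{eq:cycle}
\bigl(A_1-j\dv(u),\ A_1+jL\bigr)\succeq jmD.
\end{equation}
For $j=0$ this is Lemma~\ref{lem:formal}~(1). Assume it for $j$, and apply Proposition~\ref{prop:step} successively with $S_1,\dots,S_m$. The ampleness hypotheses hold because $\dv(u)$ is principal. After adding $N$ by Lemma~\ref{lem:formal}~(2), we obtain
\[
\bigl(A_1+L-j\dv(u),\ A_1+(j+1)L\bigr)\succeq(j+1)mD.
\]
The divisor $L+\dv(u)$ is effective on $X_\eta$. By Lemma~\ref{lem:formal}~(3) we may subtract it from the first entry. This gives \eqref{eq:cycle} for $j+1$.

\textbf{Step 3.} We remove the dependence on $A_1$. Choose $j$ with $jA_0-A_1$ ample. Add this divisor to both entries of \eqref{eq:cycle} and divide by $j$. By Lemma~\ref{lem:formal}~(2) and (4),
\[
\bigl(A_0-\dv(u),\ A_0+L\bigr)\succeq mD.
\]
We have $S^0(X_\eta,K_X+A_0-\dv(u))=u\cdot S^0(X_\eta,K_X+A_0)$, and this space contains $us$. Lemma~\ref{lem:extract} with $M=(n+1)\mathcal L-mD$ gives
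\[
us\in E(K_X+A_0+L+f^*M).
\]
Dividing by $s$, we get $u\in E(L-mf^*D+A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The divisor $D$ is an $\fpt(f)$-bound. So (2) is Theorem~\ref{thm:general} with $S=0$.

For (1), choose $m_1$ with $m_1K_X-d\Theta$ ample on $X_\eta$. By Lemma~\ref{lem:formal}~(1), we have $(m_1K_X,m_1K_X)\succeq T_0$ for some $T_0$. Applying Proposition~\ref{prop:step} $j$ times and dividing by $m_1+j$, we obtain
\[
(K_X,K_X)\succeq\frac{T_0+jD}{m_1+j}.
\]
Letting $j\to\infty$ gives $(K_X,K_X)\succeq D$. Hence $((m-1)K_X,(m-1)K_X)\succeq(m-1)D$ for $m\ge2$. By Lemma~\ref{lem:extract},
\[
S^0(X_\eta,mK_X)\subseteq E(mK_X+f^*M).
\]
By \eqref{eq:S0}, the left-hand side equals $H^0(X_\eta,mK_X)$ for $m\gg0$.
\end{proof}

\section{Fibrations over curves}\label{sec:curve}

To reach the log canonical threshold, we view the fibers of $f$ as a moving boundary in the constant family $X\times Y\to Y$. We need one elementary lemma.

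\begin{lem}\label{lem:restrict}
Let $Z\to Y$ be a surjective morphism of smooth projective varieties, and let $L$ and $G\ge0$ be divisors on $Z$. Let $u\in H^0(Z_\eta,L)$ satisfy $u^j\in E(jL+G)$ for all $j\ge1$. Let $V\subseteq Z$ be an integral curve or a prime divisor that dominates $Y$ and is not contained in the support of $\dv(u)+L$. Then $L|_V$ is pseudo-effective.
\end{lem}

\begin{proof}
As a section of $jL+G$, the function $u^j$ has multiplicity $r_0:=\operatorname{mult}_VG$ along $V$. The non-zero elements of $k(Y)$ are units at the generic point of $V$. So some global section $\sigma$ of $jL+G$ has multiplicity $r\le r_0$ along $V$.

If $V$ is a divisor, it follows that $(jL+G-rV)|_V$ is linearly equivalent to an effective divisor. Suppose that $V$ is a curve, with normalization $\nu$. The $r$-jet of $\sigma$ gives a non-zero section of $\nu^*(\operatorname{Sym}^r\Omega_Z\otimes\cO_Z(jL+G))$. Embed $\Omega_Z$ as a subbundle of a sum of copies of an ample line bundle $\cO_Z(H)$. Then $(jL+G+rH)\cdot V\ge0$. In both cases, divide by $j$ and let $j\to\infty$.
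\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}~(1) and (2)]
Fix an ample divisor $N_0$ on $X$ and a rational number $t>0$.

\textbf{Step 1.} Let $c$ be rational with $0\le c\le\fpt(f)$. Then $cK_Y$ is a $c$-bound. Put $L:=m(K_X-cf^*K_Y+tN_0)$, with $m$ large and divisible. By Theorem~\ref{thm:main}~(2), every $u\in H^0(X_\eta,L)$ satisfies $u^j\in E(jL+A)$ for all $j$.

In case (1) there is a non-zero $u$, so $L$ is pseudo-effective. In case (2), $L$ is very ample on $X_\eta$. By Lemma~\ref{lem:restrict} it is non-negative on all horizontal curves, and so it is nef. Letting $t\to0$ and $c\to\fpt(f)$ proves both statements for $\fpt(f)$. The case $c=0$ shows that $K_X$ is pseudo-effective in case (1) and nef in case (2).

\textbf{Step 2.} Now let $c=\lct(f)$. This number is rational, since a log resolution exists. Choose a finite morphism $Y'\to Y$ from a smooth projective curve such that the log resolution and the components of its boundary are defined over $k(Y')$. Let $\eta'$ be the generic point of $Y'$, and put
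\[
Z:=X\times Y',\qquad\Gamma:=X\times_YY'\subset Z.
\]
We omit pull-backs from the notation. The divisor $\Gamma$ is the pull-back of the diagonal of $Y\times Y$, so
\begin{equation}\label{eq:normal}
\cO_Z(\Gamma)|_\Gamma\cong\cO_\Gamma(-K_Y).
\end{equation}
Also, $\Gamma$ is finite and flat over $X$, so each of its components dominates both $X$ and $Y'$.

Extend the log resolution of $(Z_{\eta'},\Gamma_{\eta'})$ to a birational morphism $\pi:Z'\to Z$ from a normal projective variety. Let $g:Z'\to Y'$ be the induced morphism. Let $\Delta$ be the sum of $c\,\pi_*^{-1}\Gamma$ and of the $\pi$-exceptional prime divisors that dominate $Y'$. Since $(Z_{\eta'},c\Gamma_{\eta'})$ is log canonical, $\Delta$ has coefficients at most one, and
\[
K_{Z'}+\Delta\ge\pi^*(K_Z+c\Gamma)\quad\text{on }Z'_{\eta'}.
\]
Moreover, $\pi_*(K_{Z'}+\Delta)=K_Z+c\Gamma$ on all of $Z$.

Put $S:=\lceil\Delta\rceil$. For general $y\in Y'$, the variety $Z'$ is smooth along $g^{-1}(y)$, and $S+g^*y$ has simple normal crossings there. Hence $(y,1,p-1)$ is admissible and $\fpt(g,S)=1$. We apply Theorem~\ref{thm:general} to $g$ with $D=K_{Y'}$, and push the sections forward to $Z$. Since $K_Z=K_X+K_{Y'}$, we obtain a divisor $G\ge0$ on $Z$ with the following property. For $m$ large and divisible and
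\[
L:=m(K_X+c\Gamma+tN_0),
\]
every $u\in H^0(Z_{\eta'},L)$ satisfies $u^j\in E(jL+G)$ for all $j$. Here $E$ is taken with respect to $Z\to Y'$.

\textbf{Step 3.} The divisor $\Gamma_{\eta'}$ is the pull-back of a point of the curve $Y\times_k\eta'$, so it is semi-ample.

In case (1), let $V$ be an irreducible component of $\Gamma$. The divisor $K_X+tN_0$ is big on $X$, and $V$ surjects onto $X$. So we can choose $u$ not vanishing along $V$. By Lemma~\ref{lem:restrict} and \eqref{eq:normal}, the pull-back of $K_X-cf^*K_Y+tN_0$ to $V$ is pseudo-effective. Since $V\to X$ is finite and surjective, the divisor itself is pseudo-effective.

In case (2), $L$ is ample on $Z_{\eta'}$, and we may assume that it is very ample there. Let $C\subset X$ be a curve dominating $Y$, and let $V\subset\Gamma$ be a curve over $C$. Lemma~\ref{lem:restrict} and \eqref{eq:normal} give $(K_X-cf^*K_Y+tN_0)\cdot C\ge0$. For vertical curves, this inequality holds by assumption.

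Letting $t\to0$ completes the proof.
\end{proof}

\section{Iitaka's conjecture}\label{sec:iitaka}

Recall that $\kappa_\sigma(X)$ is the largest integer $\nu$ such that $\limsup_m h^0(X,mK_X+N)/m^\nu>0$ for some ample $N$, and that it is $-\infty$ if there is no such $\nu$ \cite{Nak04}. We define $\kappa_\sigma(X_\eta)$ in the same way. The value does not change if $m$ is restricted to the multiples of a fixed integer, because $N$ can be enlarged.

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
Let $N$ be ample and let $mD$ be integral. By Theorem~\ref{thm:main}~(2), the divisor $m(K_X-f^*D)+N+A$ has at least $h^0(X_\eta,mK_X+N)$ global sections that are linearly independent over $k(Y)$. Multiplying them by $H^0(Y,mD)$, we get
\[
h^0(X,mK_X+N+A)\ge h^0(X_\eta,mK_X+N)\cdot h^0(Y,mD).
\]
This proves the inequality. The last assertion holds because $\kappa_\sigma(X)=\dim X$ implies that $K_X$ is big.
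\end{proof}

We now construct the extremal fibrations. They are higher-dimensional analogs of Raynaud's surfaces. The base curve is the one used in \cite[Example~1.3]{Muk13} and in \cite{CEKZ}.

\begin{eg}\label{eg:main}
Let $q>1$ be a power of $p$, let $1\le r\le q-1$, and put $\rho:=q(q+1)$. Let $C$ be the smooth plane curve with affine equation
\[
y^\rho-y=z^{\rho-1}.
\]
On the affine part $U_0$, the function $a_0:=z$ is an \'etale coordinate. Near the unique point $\infty$ at infinity, put $s:=y/z$ and $v:=1/z$. Then $s^\rho=v(1+sv^{\rho-2})$, so $s$ is a local parameter and $v/s^\rho$ is a unit. Hence $a_\infty:=s(v/s^\rho)^{\rho-2}$ is an \'etale coordinate on a neighborhood $U_\infty$ of $\infty$, and
\begin{equation}\label{eq:tango}
a_0=g^\rho a_\infty+b^q,\qquad\text{where }g:=s^{\rho-3}\text{ and }b:=s^{-(q+1)}.
\end{equation}
Shrink $U_\infty$ so that $s$ is a unit on $U_0\cap U_\infty$. Put $M:=(\rho-3)\cdot\infty$. Differentiating \eqref{eq:tango} gives $K_C\sim\rho M$.

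For $i\in\{0,\infty\}$, consider the hypersurface
\[
x_0(x^q-a_ix_0^q)=z_1^{q+1}+\dots+z_r^{q+1}
\]
in $\mathbb P^{r+1}\times U_i$. By \eqref{eq:tango}, the substitution
\[
x\mapsto g^{q+1}x+bx_0,\qquad z_j\mapsto g^qz_j
\]
turns the first equation into $g^\rho$ times the second. So the two hypersurfaces glue to a variety $X\subset\mathbb P(\mathcal V)$, with a flat morphism $f:X\to C$. Here
\[
\mathcal V=\mathcal E\oplus\cO_C(qM)^{\oplus r},\qquad 0\to\cO_C\to\mathcal E\to\cO_C((q+1)M)\to0.
\]

The morphism $f$ is smooth away from the curve
\[
\Sigma:=\{z_1=\dots=z_r=0,\ x^q=a_ix_0^q\}.
\]
We have $x_0\ne0$ on $\Sigma$, so the derivative of the equation with respect to $a_i$ does not vanish there. Thus $X$ is smooth. Translating $x$, we see that every geometric fiber is isomorphic to
\[
F=\{x_0x^q=z_1^{q+1}+\dots+z_r^{q+1}\}\subset\mathbb P^{r+1}.
\]
This hypersurface has exactly one singular point, so it is normal if $r\ge2$.

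The local equation at the singular point is $x^q-\sum z_j^{q+1}$, both in $\mathbb P^{r+1}$ and in $X$. It is non-degenerate with respect to its Newton polyhedron. Indeed, each face polynomial either equals $x^q$ or has a partial derivative $-z_j^q$. Therefore a toric modification centered at the singular point is a log resolution, and
\[
\lct(f)=\lct(\mathbb P^{r+1},F)=c:=\frac1q+\frac r{q+1}<1.
\]

Let $\xi$ be the tautological class on $\mathbb P(\mathcal V)$. We have $X\sim(q+1)\xi-\rho M$ and $\det\mathcal V\sim(q+1+rq)M$. By adjunction,
\begin{equation}\label{eq:canonical}
K_X\sim(q-r-1)\xi+(q+1+rq)f^*M\ \sim_{\mathbb Q}\ (q-r-1)\xi+c\,f^*K_C.
\end{equation}
The bundle $\mathcal V$ is nef, so $K_X$ is ample if $r\le q-2$. If $r=q-1$, then $K_X\sim_{\mathbb Q}\lct(f)\cdot f^*K_C$.
\end{eg}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:curve}]
Take $r\le q-2$ in Example~\ref{eg:main}. The curve $\Sigma$ is disjoint from the member $\{x_0=0\}$ of $|\xi|$. So \eqref{eq:canonical} gives
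\[
(K_X-c'f^*K_C)\cdot\Sigma=(c-c')\,f^*K_C\cdot\Sigma,
\]
which is negative for $c'>c$. The numbers $1/q+r/(q+1)$ with $1\le r\le q-2$ are dense in $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
In Example~\ref{eg:main}, take $r=q-2$, with $q$ so large that $r\ge2$ and $c>1-\varepsilon$. Let $f^{(m)}:X^{(m)}\to C$ be the $m$-fold fiber product of $X$ over $C$. It is flat, and its geometric fibers $F^m$ are integral, normal and Gorenstein. So $X^{(m)}$ is a normal Gorenstein projective variety.

The equation of $X$ is monic in $z_1$ up to sign. Hence $f_*\cO_X(j\xi)$ is isomorphic to the subbundle of $\operatorname{Sym}^j\mathcal V$ spanned by the monomials of degree at most $q$ in $z_1$. The bundle $\operatorname{Sym}^j\mathcal V$ is filtered by line bundles $\cO_C(wM)$ with $w\le j(q+1)$. By \eqref{eq:canonical},
\[
K_{X/C}\sim\xi-(q+1+r)f^*M.
\]
So $f_*\omega_{X/C}^j$ embeds in a bundle filtered by line bundles $\cO_C(wM)$ with $w\le-jr$. Therefore
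\[
f^{(m)}_*\omega_{X^{(m)}}^j\cong\omega_C^j\otimes\bigl(f_*\omega_{X/C}^j\bigr)^{\otimes m}
\]
embeds in a bundle filtered by line bundles $\cO_C(wM)$ with $w\le j(\rho-mr)$. It follows that $\kappa(X^{(m)})=-\infty$ for $m>\rho/r$.

On the other hand, $X^{(1)}=X$ is smooth with ample canonical divisor. So there is an $m\ge1$ with $\kappa(X^{(m)})\ge0$ and $\kappa(X^{(m+1)})=-\infty$. Let $V\to W$ be the projection $X^{(m+1)}\to X^{(m)}$. Then (2) and (3) hold. The generic fiber is the base change of $X_\eta$ by the separable field extension $k(X^{(m)})/k(C)$. Hence it is regular and has ample canonical divisor, which proves (1).
\end{proof}

\end{document}
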